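\documentclass[letterpaper, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widehat{\mathcal{E}}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\br}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmm}{Theorem 1}
\newtheorem*{conj}{Conjecture}

\title{Long differentials in the $K(n)$-local category at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

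\begin{document}

\begin{abstract}
The homotopy fixed point spectral sequence of a closed subgroup of the Morava stabilizer group $\GG_n$ has a horizontal vanishing line on a finite page. At $p=2$, Duan, Li and Shi bounded both the line and the page for finite subgroups, and conjectured that passing to the whole group raises their bound by at most $n^2$. We prove that for every $n\geq 2$ the spectral sequence for the $K(n)$-local sphere has a differential of length at least $3\cdot 2^n-3$. This disproves the conjecture at every odd height $n\geq 5$. The proof rests on a gap in the $C_2$-Tate spectral sequence of a truncation of Morava $E$-theory.
\end{abstract}

\maketitle
\tableofcontents

Let $E$ be Morava $E$-theory of height $n$ and let $G$ be a closed subgroup of the Morava stabilizer group $\GG_n$. Devinatz and Hopkins \cite{DH} constructed a spectral sequence
\begin{equation}\label{eq:hfpss}
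\cE_2^{s,t}(G)=H^s_c(G,\pi_tE)\Longrightarrow \pi_{t-s}E^{hG},
\end{equation}
which for $G=\GG_n$ computes the homotopy groups of $L_{K(n)}S^0$. Following \cite{DLS}, we say that \eqref{eq:hfpss} has a \emph{strong vanishing line of filtration $N$} if
\[
d_r=0 \text{ for } r>N \qquad\text{and}\qquad \cE_\infty^{s,t}=0 \text{ for } s\geq N.
\]
The proof of the Hopkins--Ravenel smash product theorem shows that some such $N$ exists (see \cite[Chapter 8]{Rav} and \cite{DH}), but does not supply its value. At $p=2$ the value is never visible on the $\cE_2$ page, because $\GG_n$ contains the central subgroup $C_2=\{\pm1\}$ and so has infinite cohomological dimension.

For instance, let $p=2$ and $n=1$. Then $E^{hC_2}$ is $2$-complete real $K$-theory and its spectral sequence has a strong vanishing line of filtration $3$. The $K(1)$-local sphere has a resolution of length one,
\[
L_{K(1)}S^0\to E^{hC_2}\to E^{hC_2},
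\]
and its spectral sequence has a strong vanishing line of filtration $3+1$.

Now let $p=2$ and let $n$ be arbitrary. Hahn and Shi \cite{HS} computed \eqref{eq:hfpss} for $G=C_2$, where the longest differential has length $2^{n+1}-1$. Duan, Li and Shi \cite{DLS} proved that for every finite subgroup $F$ there is a strong vanishing line of filtration
\[
N_{n,F}=|P|\,(2^n-1)+1,
\]
where $P$ is a Sylow $2$-subgroup of the intersection of $F$ with the small stabilizer group $\Sn$ (and $N_{n,F}=1$ if $P$ is trivial). The group $\Sn$ has virtual cohomological dimension $n^2$. Guided by finite resolutions such as those of \cite{GHMR} and \cite{BG}, they made the following prediction among the open problems of \cite{DLS}.

\begin{conj}[Duan--Li--Shi]
At $p=2$ the spectral sequence \eqref{eq:hfpss} for the full stabilizer group has a strong vanishing line of filtration $n^2+\max_F N_{n,F}$, where $F$ runs over the finite subgroups.
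\end{conj}

When $n$ is odd the predicted filtration is $n^2+2^{n+1}-1$. As far as we know, the best lower bound in the literature at these heights is $2^{n+1}-1$, which comes from the subgroup $C_2$. We show that the whole group exceeds this bound by an exponential amount.

\begin{theorem}\label{thm:main}
Let $p=2$, $n\geq 2$ and $r=3\cdot 2^n-3$. Let $G\subseteq \GG_n$ be a closed subgroup which contains $C_2$ and has infinite image in $\GG_n/\ZZ_2^\times$. Then $\cE_r^{s,0}(G)\neq 0$ for infinitely many $s$, and \eqref{eq:hfpss} has a non-zero differential of length at least $r$. In particular, the conjecture is false at every odd height $n\geq 5$, both for $\Sn$ and for $\GG_n$.
\end{theorem}

At $n=5$ the conjecture allows differentials of length at most $88$, and the theorem produces one of length at least $93$. Since $r-(2^{n+1}-1)=2^n-2$, the conjecture cannot be repaired by replacing $n^2$ with another polynomial. We also show that the number $r$ is attained by subgroups isomorphic to $C_2\times\ZZ_2$ (Theorem \ref{thm:sharp}), so a resolution of length one can already lengthen the differentials by $2^n-2$. Finally, we deduce that some finite spectrum has a non-zero $K(n)$-local homotopy class of filtration at least $r-1$ (Corollary \ref{cor:finite}).

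Our bound is too small to decide the conjecture at $n=3$ or at even heights. For the sphere itself, the clause that we refute is the one about lengths of differentials. We do not determine the top filtration of its $\cE_\infty$ page.

The method resembles Bobkova's computation of $K(2)$-local Spanier--Whitehead duals \cite{Bob}. There, gaps in the homotopy of fixed point spectra of finite subgroups are used to carry a class through a short resolution. The class can then be detected only by a power of $\Delta$ times a power series in one variable, and a non-zero product forces this power series to be a unit. Our argument has a similar shape, but ends in a contradiction. If all differentials were short, the resolution of length one attached to an element $g\in G$ would give a $g$-invariant homotopy class. A gap forces this class to be detected by a power of the orientation class $u_{2\sigma}$ times a power series in $u_{n-1}$, and its boundary forces the power series to be a unit. For a suitable $g$, no such invariant unit exists. The idea of controlling vanishing lines through the fate of the class $1$ in a Tate spectral sequence is taken from \cite{DLS}.

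\section{Background}\label{sec:background}

\subsection*{The stabilizer group and its invariant ideals}
From now on $p=2$ and $n\geq 2$, and we write $E_t=\pi_tE$. Let $\Sn$ be the automorphism group of the height $n$ Honda formal group law over $k=\FF_{2^n}$. It is the group of units in the maximal order of a central division algebra of degree $n$ over $\QQ_2$, and $\GG_n=\Sn\rtimes\Gal(k/\FF_2)$. The subgroup $\ZZ_2^\times$ is central in $\GG_n$. By \cite{GH}, the group $\GG_n$ acts on $E$ through maps of commutative ring spectra. We have
\[
E_*=W(k)\br{u_1,\dots,u_{n-1}}[u^{\pm1}],\qquad |u_i|=0,\quad |u|=-2,
\]
and $E_0$ carries the universal deformation of the Honda formal group law. The element $-1$ acts on $E_{2w}$ by $(-1)^w$. We put
\[
e_m=2^m-1,\qquad v_m=u_mu^{-e_m}\ \ (1\le m<n),\qquad v_n=u^{-e_n}.
\]
The ideals $I_m=(2,v_1,\dots,v_{m-1})$ are invariant under $\GG_n$, and $v_m$ is invariant and is not a zero divisor modulo $I_m$. In particular $I_1=(2)$ and $I_{n+1}=E_*$.

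The spectral sequence \eqref{eq:hfpss} is the $K(n)$-local $E$-based Adams spectral sequence of the commutative ring spectrum $E^{hG}$ \cite{DH}, and it is multiplicative. Let $\Gamma\to G$ be a homomorphism from a discrete group. Then $\Gamma$ acts on $E$ through $E^{hG}$-algebra maps, which gives a map of cosimplicial ring spectra
\[
L_{K(n)}\big(E^{hG}\wedge E^{\wedge(\bullet+1)}\big)\to F(\Gamma^{\bullet+1}_+,E)^{h\Gamma}.
\]
We obtain a multiplicative map from \eqref{eq:hfpss} to the ordinary homotopy fixed point spectral sequence $\cE_*(\Gamma)$. On $\cE_2$ pages it is restriction in group cohomology.

\subsection*{Filtered spectra}
Let $\cdots\to X_{w+1}\to X_w\to\cdots$ be a filtered spectrum. We call $w$ the \emph{weight}, and for $a\leq b$ we write $X_a/X_b$ for the cofiber. For $c\geq 0$ the cycles and boundaries in $\pi_i(X_w/X_{w+1})$ are
\begin{align*}
Z_c&=\im\big(\pi_i(X_w/X_{w+c+1})\to\pi_i(X_w/X_{w+1})\big),\\
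B_c&=\im\big(\partial\colon \pi_{i+1}(X_{w-c}/X_w)\to\pi_i(X_w/X_{w+1})\big)\\
&=\ker\big(\pi_i(X_w/X_{w+1})\to \pi_i(X_{w-c}/X_{w+1})\big).
\end{align*}
We index the associated spectral sequence by $\cE_2^{s,2w}=\pi_{2w-s}(X_w/X_{w+1})$. Then $d_{2c+1}$ raises the weight by $c$, and
\[
\cE_{2c+2}=\cE_{2c+3}=Z_c/B_c.
\]
With this indexing, the filtered spectrum $(\tau_{\geq 2w}E)^{h\Gamma}$ gives the spectral sequence $\cE_*(\Gamma)$; see \cite[Appendix B]{GM}.

For $a\leq w\leq b$ let $F^w\subseteq \pi_i(X_a/X_b)$ be the image of $\pi_i(X_w/X_b)$. If $w<b$, then $F^{w+1}$ is the kernel of the map to $\pi_i(X_a/X_{w+1})$. Hence $F^w/F^{w+1}$ is the image of the composite
\[
\pi_i(X_w/X_b)\to\pi_i(X_w/X_{w+1})\to\pi_i(X_a/X_{w+1}),
\]
and there is a natural isomorphism with a subquotient of $\pi_i(X_w/X_{w+1})$,
\begin{equation}\label{eq:window}
F^w/F^{w+1}\cong Z_{b-w-1}/B_{w-a}.
\end{equation}

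\subsection*{The Tate spectral sequence for \texorpdfstring{$C_2$}{C2}}
Let $\sigma$ be the sign representation of $C_2$. Let $a_\sigma$ be its Euler class, of degree $-\sigma$, and let $u_{2\sigma}$ be the orientation class, of degree $2-2\sigma$. Each $f\in E_{2w}$ determines a class $\bar f$ of degree $w(1+\sigma)$ and filtration zero in the $RO(C_2)$-graded homotopy fixed point spectral sequence. We write $\bar E_*$ for the ring of these classes. The following theorem extends a computation of Hu and Kriz \cite{HK}.

\begin{theorem}[Hahn--Shi \cite{HS}]\label{thm:HS}
The $RO(C_2)$-graded homotopy fixed point spectral sequence of $E$ has $\cE_2$ page $\bar E_*[u_{2\sigma}^{\pm1},a_\sigma]/(2a_\sigma)$. The class $a_\sigma$ and the elements of $\bar E_*$ are permanent cycles. All differentials are determined multiplicatively by
\[
d_{2^{m+1}-1}\big(u_{2\sigma}^{2^{m-1}}\big)=\bar v_m\,a_\sigma^{2^{m+1}-1},\qquad 1\leq m\leq n.
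\]
\end{theorem}

Inverting $a_\sigma$ gives the Tate spectral sequence. Its integer graded part is the spectral sequence of the filtered spectrum
\[
T_w=(\tau_{\geq 2w}E)^{tC_2}.
\]
This is a filtered commutative ring spectrum, because the Tate construction is lax symmetric monoidal \cite[Theorem I.3.1]{NS}. The group
\[
\pi_i(T_w/T_{w+1})=\widehat H^{2w-i}(C_2,E_{2w})
\]
is zero if $i-w$ is odd. For $i=w+2l$ we use the identification
\begin{equation}\label{eq:identification}
E_{2w}/2\xra{\ \cong\ }\pi_{w+2l}(T_w/T_{w+1}),\qquad f\mapsto \bar f\,a_\sigma^{w-2l}u_{2\sigma}^l .
\end{equation}
It is given by the cup product with the generator of $\widehat H^{w-2l}(C_2,\ZZ(w))$, where $-1$ acts on $\ZZ(w)=\ZZ$ by $(-1)^w$. In particular it is $\Sn$-equivariant. We write $I_m$ also for the image of this ideal in $E_{2w}/2$.

For an integer $l$, let $\mu(l)$ be the largest integer $\mu\leq n$ such that $2^\mu$ divides $l$.

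\begin{lemma}\label{lem:cycles}
Let $\mu=\mu(l)$. In the group \eqref{eq:identification} the following hold.
\begin{enumerate}
\item $B_c=I_{m+1}$, where $m$ is the largest integer with $0\leq m\leq\mu$ and $e_m\leq c$.
\item $Z_c$ is the whole group if $c<e_{\mu+1}$, and $Z_c=I_{\mu+1}$ if $c\geq e_{\mu+1}$.
\item If $\mu<n$, the differential which raises the weight by $e_{\mu+1}$ is multiplication by $v_{\mu+1}$ on $E_*/I_{\mu+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential $d_{2^{m+1}-1}$ raises the weight by $e_m$. We claim that for $1\leq m\leq n$ the page of the Tate spectral sequence on which it acts is
\[
(\bar E_*/I_m)\big[a_\sigma^{\pm1},u_{2\sigma}^{\pm 2^{m-1}}\big].
\]
This is clear for $m=1$. If it holds for $m$, then Theorem \ref{thm:HS} gives
\[
d_{2^{m+1}-1}\big(\bar f\,a_\sigma^s\,u_{2\sigma}^{2^{m-1}j}\big)=j\,\bar v_m\bar f\,a_\sigma^{s+2^{m+1}-1}\,u_{2\sigma}^{2^{m-1}(j-1)}.
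\]
Since $v_m$ is not a zero divisor modulo $I_m$, the terms with $j$ odd inject. The terms with $j$ even are cycles, and the boundaries among them are the multiples of $\bar v_m$. This proves the claim for $m+1$, and for $m=n$ it shows that the next page is zero.

Thus the coefficient group of $u_{2\sigma}^l$ receives the differentials with $m\leq\mu$, the $m$-th of which enlarges the boundaries from $I_m$ to $I_{m+1}$. If $\mu<n$, the remaining quotient is mapped injectively by the differential with $m=\mu+1$. All three statements follow.
\end{proof}

\section{Action of \texorpdfstring{$\Sn$ on $E_*/I_{n-1}$}{the stabilizer group modulo an invariant ideal}}

The unit $v_n$ is invariant modulo $I_n$. In this section we show that it has no invariant lift modulo $I_{n-1}$, even for a single element of the group. The comparison of endomorphism rings in the proof is a standard device in the study of Lubin--Tate space.

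\begin{lemma}\label{lem:no-unit}
Let $g\in\Sn$ have infinite order in $\Sn/\ZZ_2^\times$. Then $g$ fixes no homogeneous unit of $E_*/I_{n-1}$ of non-zero degree.
\end{lemma}

\begin{proof}
Suppose that $f$ is a unit of degree $2w\neq0$ which is fixed by $g$. After replacing $f$ by $f^{-1}$ if necessary, we may assume that $w>0$. Let $R=E_0/I_{n-1}=k\br{u_{n-1}}$. The element
\[
y=v_{n-1}^{\,w}\,f^{-e_{n-1}}\in R
\]
is fixed by $g$, and it is a unit multiple of $u_{n-1}^w$. Since $g$ acts on $R$ by a continuous $k$-algebra automorphism, it acts through the automorphism group of the finite field extension $k((u_{n-1}))/k((y))$. Hence some power $g^N$ with $N\geq1$ acts trivially on $R$.

Let $\mathbf{F}$ be the universal deformation. By the definition of the action on $E_0$, the element $g^N$ lifts to an isomorphism between $\mathbf F$ and its base change along the induced automorphism of $E_0$. Over $R$ these two formal group laws are equal, so $g^N$ lifts to an automorphism $\gamma$ of $\mathbf F_R$. Let $L$ be an algebraic closure of $k((u_{n-1}))$, and consider the homomorphisms of $\ZZ_2$-algebras
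\[
\End(\mathbf F_k)\longleftarrow\End(\mathbf F_R)\longrightarrow\End(\mathbf F_L).
\]
The right one is injective because $R\subset L$. The left one is injective because a deformation has no non-trivial automorphism that reduces to the identity \cite{LT}. Therefore $\ZZ_2[g^N]\cong\ZZ_2[\gamma]$ embeds in $\End(\mathbf F_L)$.

The formal group law $\mathbf F_L$ has height $n-1\geq1$, so $\End(\mathbf F_L)\otimes\QQ$ is a central division algebra of degree $n-1$ over $\QQ_2$. The degree of a subfield of a central division algebra divides the degree of the algebra. Thus $[\QQ_2(g^N):\QQ_2]$ divides both $n$ and $n-1$. It follows that $g^N\in\ZZ_2^\times$, contrary to the hypothesis.
\end{proof}

\section{The spectral sequence for \texorpdfstring{$C_2\times\ZZ$}{C2 x Z}: first steps}

An element $g\in\Sn$ determines a homomorphism
\[
\Gamma=C_2\times\ZZ\to\Sn,\qquad (\pm1,j)\mapsto\pm g^j,
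\]
and so an action of $\ZZ$ on the filtered ring spectrum $T$. We write $T^g_w=(T_w)^{h\ZZ}$. This filtered ring spectrum has a resolution of length one, namely the fiber sequence
\begin{equation}\label{eq:resolution}
T_w^g\to T_w\xra{g-1}T_w .
\end{equation}
Let $\tE_*(g)$ denote the spectral sequence of $T^g$. If $G$ contains $C_2$ and $g$, then restriction to $\Gamma$ and the map from fixed points to the Tate construction give multiplicative maps of spectral sequences
\begin{equation}\label{eq:comparison}
\cE_*(G)\to\cE_*(\Gamma)\to\tE_*(g).
\end{equation}

The next proposition reduces Theorem \ref{thm:main} to a statement about the single class $1$. Its proof uses Chern classes to produce elements which are not nilpotent, as in \cite{Qui}.

\begin{proposition}\label{prop:unit-enough}
Let $G\subseteq\GG_n$ be a closed subgroup containing $C_2$, let $g\in G\cap\Sn$, and let $r\geq2$. Assume that $1\neq0$ in $\tE_r(g^N)$ for every $N\geq1$. Then $\cE_r^{s,0}(G)\neq0$ for infinitely many $s$, and $\cE_*(G)$ has a non-zero differential of length at least $r$.
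\end{proposition}

\begin{proof}
Choose a finite continuous quotient $Q$ of $G$ into which $C_2$ injects. After replacing $g$ by a power, we may assume that $g$ maps to the identity of $Q$. Let $V$ be the complex representation of $Q$ induced from the sign character of $C_2$, and let $d=\dim V$. Since $C_2$ is central, $-1$ acts on $V$ as $-\mathrm{id}$. So the top Chern class of $V$ restricts on $C_2$ to $x^d$, where $x$ is the generator of $H^2(C_2,\ZZ)$.

Let $y\in\cE_2^{2d,0}(G)$ be the image of this Chern class. The homomorphism $\Gamma\to Q$ factors through $C_2$, so \eqref{eq:comparison} sends $y$ to $x^d$. The inclusion $\ZZ\to E_0$ makes $\tE_2(g)$ an algebra over $\widehat H^*(C_2,\ZZ)=\FF_2[x^{\pm1}]$. Hence the image of $y$ in $\tE_2(g)$ is a unit.

The class $y$ lies in an even stem and is annihilated by the order $2^a$ of a Sylow $2$-subgroup of $Q$. If a positive power $z$ of $y$ defines a class on $\cE_j(G)$, then
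\[
d_j\big(z^{2^a}\big)=2^az^{2^a-1}d_j(z)=0 .
\]
By induction on $j$, some positive power $z$ of $y$ is a cycle for all $d_j$ with $j<r$. The image of $z$ in $\tE_2(g)$ is a cycle for the same differentials, and by the Leibniz rule so is its inverse. Thus $z$ maps to a unit of the ring $\tE_r(g)$, which is not the zero ring by assumption. Therefore every power of $z$ is non-zero in $\cE_r^{*,0}(G)$.

Finally, $\cE_\infty^{s,*}(G)=0$ for large $s$ by the vanishing line recalled in the introduction. Hence $\cE_r(G)\neq\cE_\infty(G)$, and some $d_j$ with $j\geq r$ is non-zero.
\end{proof}

\section{Homotopy groups of a truncated Tate spectrum}

For the rest of the paper we put
\[
c=e_n+e_{n-1}-1=3\cdot2^{n-1}-3,\qquad r=2c+3=3\cdot 2^n-3 .
\]
Consider the group $M=\pi_1(T_{-c}/T_0)$ and the boundary map
\[
\partial\colon M\to\pi_0(T_0/T_1)=E_0/2 .
\]
The number $c$ is chosen so that all weights below $-e_n$ contribute nothing to $M$, while the differential hitting the multiples of $v_{n-1}$ in weight $-e_n$ has its source just outside the truncation.

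\begin{lemma}\label{lem:leading-term}
There is an $\Sn$-equivariant homomorphism
\[
\lambda\colon M\to E_{-2e_n}/I_{n-1}
\]
such that $\partial\xi\equiv v_n\lambda(\xi)$ modulo $I_n$ for every $\xi\in M$.
\end{lemma}

\begin{proof}
We use the filtration $M=F^{-c}\supseteq\dots\supseteq F^0=0$. By \eqref{eq:window},
\[
F^w/F^{w+1}\cong Z_{-w-1}/B_{w+c},
\]
as a subquotient of $\pi_1(T_w/T_{w+1})$. This is zero unless $w=1-2l$, and the range $-c\leq w\leq-1$ corresponds to $1\leq l<3\cdot2^{n-2}$. The weight $-e_n$ corresponds to $l=2^{n-1}$.

First let $2^{n-1}<l<3\cdot2^{n-2}$ and put $\mu=\mu(l)$. The number $l$ lies strictly between two consecutive multiples of $2^{n-2}$. Hence $\mu<n-2$ and $l\leq3\cdot2^{n-2}-2^\mu$. It follows that
\begin{align*}
-w-1&=2l-2\geq 2^n> e_{\mu+1},\\
w+c&=3\cdot2^{n-1}-2-2l\geq2^{\mu+1}-2\geq e_\mu .
\end{align*}
By Lemma \ref{lem:cycles}, both $Z_{-w-1}$ and $B_{w+c}$ equal $I_{\mu+1}$. So $F^w=F^{w+1}$ for all $-c\le w<-e_n$, and
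\begin{equation}\label{eq:gap}
M=F^{-e_n}.
\end{equation}

Now let $l=2^{n-1}$, so that $w=-e_n$ and $\mu(l)=n-1$. Here $-w-1<e_n$, so $Z_{-w-1}$ is the whole group. Moreover $w+c=e_{n-1}-1$ satisfies $e_{n-2}\leq w+c<e_{n-1}$, so $B_{w+c}=I_{n-1}$. We define $\lambda$ to be the projection
\[
M=F^{-e_n}\to F^{-e_n}/F^{-e_n+1}\cong E_{-2e_n}/I_{n-1}.
\]
It is equivariant because \eqref{eq:window} is natural and \eqref{eq:identification} is equivariant.

Let $\xi\in M$. By \eqref{eq:gap} it is the image of some $\xi'\in\pi_1(T_{-e_n}/T_0)$. The image $f$ of $\xi'$ in $\pi_1(T_{-e_n}/T_{-e_n+1})=E_{-2e_n}/2$ represents $\lambda(\xi)$. By the definition of the differentials, $\partial\xi=\partial\xi'$ represents $d_{2e_n+1}(f)$ in $(E_0/2)/B_{e_n-1}=E_0/I_n$. By Lemma \ref{lem:cycles}(3) this differential is $v_nf$.
\end{proof}

\begin{proposition}\label{prop:unit-survives}
Let $g\in\Sn$ have infinite order in $\Sn/\ZZ_2^\times$. Then $1\neq0$ in $\tE_r(g)$.
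\end{proposition}

\begin{proof}
We have $\tE_r(g)=Z_c/B_c$. If $1\in B_c$, then $1$ is the boundary of a class in $\pi_1(T^g_{-c}/T^g_0)$. Let $\xi\in M$ be the image of this class. Then $\partial\xi=1$, and $g\xi=\xi$ by the fiber sequence \eqref{eq:resolution}.

By Lemma \ref{lem:leading-term}, the element $\lambda(\xi)$ is fixed by $g$, and the power series
\[
v_n\lambda(\xi)\in E_0/I_{n-1}=k\br{u_{n-1}}
\]
has constant term $1$. Hence $\lambda(\xi)$ is a $g$-invariant unit of $E_*/I_{n-1}$ of degree $-2e_n\neq0$. This contradicts Lemma \ref{lem:no-unit}.
\end{proof}

We can now deduce the main theorem.

\begin{thmm}
Let $p=2$, $n\geq 2$ and $r=3\cdot 2^n-3$. Let $G\subseteq \GG_n$ be a closed subgroup which contains $C_2$ and has infinite image in $\GG_n/\ZZ_2^\times$. Then $\cE_r^{s,0}(G)\neq 0$ for infinitely many $s$, and \eqref{eq:hfpss} has a non-zero differential of length at least $r$. In particular, the conjecture is false at every odd height $n\geq 5$, both for $\Sn$ and for $\GG_n$.
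\end{thmm}

\begin{proof}
The image of $G$ in $\GG_n/\ZZ_2^\times$ is a compact $2$-adic analytic group, so it has a torsion-free open subgroup \cite{Laz}. Since the image is infinite, some $g_0\in G$ has infinite order modulo $\ZZ_2^\times$. Then $g=g_0^n$ lies in $G\cap\Sn$, and Proposition \ref{prop:unit-survives} applies to every positive power of $g$. The first two assertions follow from Proposition \ref{prop:unit-enough}.

The groups $\Sn$ and $\GG_n$ satisfy the hypotheses, because they have dimension $n^2>1$. Let $n$ be odd. The only element of order two in $\Sn$ is $-1$. There is no element of order four, since it would generate a quadratic subfield of a division algebra of odd degree. Hence $C_2$ is the only non-trivial finite $2$-subgroup of $\Sn$, and $\max_FN_{n,F}=2^{n+1}-1$. The conjecture therefore asserts that $d_j=0$ for $j>n^2+2^{n+1}-1$. But for $n\geq5$ we have
\[
r-(n^2+2^{n+1}-1)=2^n-n^2-2>0. \qedhere
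\]
\end{proof}

\section{Vanishing lines for \texorpdfstring{$C_2\times\ZZ_2$}{C2 x Z2} and for finite spectra}

We first show that the number $r$ cannot be increased under the hypotheses of Theorem \ref{thm:main}. For this we need two more gaps.

\begin{lemma}\label{lem:two-gaps}
We have $\pi_0T_{-e_n}=0$ and $\pi_1T_{-c-1}=0$.
\end{lemma}

\begin{proof}
The limit of the spectra $T_w$ as $w\to\infty$ is zero, because homotopy fixed points commute with limits and homotopy orbits preserve connectivity. By Lemma \ref{lem:cycles} the differentials have bounded length. So the spectral sequence for the filtration of $T_a$ by the $T_w$ with $w\geq a$ converges strongly \cite[Theorem 7.1]{Boa}. The filtration quotient of $\pi_iT_a$ in weight $w=i-2l\geq a$ is $Z_\infty/B_{w-a}$, where $Z_\infty=I_{\mu(l)+1}$. By Lemma \ref{lem:cycles}(1) it vanishes if $w-a\geq e_{\mu(l)}$.

In the two cases at hand $i-a=2L-1$, with $L=2^{n-1}$ and $L=3\cdot2^{n-2}$ respectively. Thus $w-a=2(L-l)-1$, and we have to check that
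\[
2(L-l)\geq2^{\mu(l)}\qquad\text{for all } l<L .
\]
If $\mu(l)\leq n-1$, then $2^{\mu(l)}$ divides both $2L$ and $2l$, so the inequality holds. If $\mu(l)=n$, then $l\leq0$ and $2(L-l)\geq2L\geq2^n$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $g\in\Sn$ have infinite order in $\Sn/\ZZ_2^\times$, and suppose that the closed subgroup $\overline{\langle g\rangle}$ is isomorphic to $\ZZ_2$. Let $G=C_2\times\overline{\langle g\rangle}$. Then the longest non-zero differential in \eqref{eq:hfpss} has length exactly $3\cdot2^n-3$, and there is a strong vanishing line of filtration $3\cdot2^n-2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to show that $\cE_{r+1}^{s,*}(G)=0$ for $s\geq r+1$.

The resolution \eqref{eq:resolution} gives exact sequences
\[
\pi_1T_w\to\pi_0T_w^g\to\pi_0T_w,
\]
which are natural in $w$. Since $\pi_0T_{-e_n}=0$, the image of $1\in\pi_0T^g_0$ in $\pi_0T^g_{-e_n}$ lifts to $\pi_1T_{-e_n}$. Its image in $\pi_0T^g_{-c-1}$ then comes from $\pi_1T_{-c-1}=0$. Hence $1\in B_{c+1}$, and the ring $\tE_{r+1}(g)$ is zero.

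It remains to examine the maps \eqref{eq:comparison}. The continuous cohomology of $\overline{\langle g\rangle}$ and the cohomology of $\ZZ$, with coefficients in the pro-$2$ group $E_t$, are both computed by the complex $g-1\colon E_t\to E_t$. So $\cE_*(G)\to\cE_*(\Gamma)$ is an isomorphism. Next, the short exact sequence
\[
0\to H^{s-1}(C_2,E_t)/(g-1)\to\cE_2^{s,t}(\Gamma)\to H^s(C_2,E_t)^g\to0
\]
maps to the corresponding sequence for $\tE_2^{s,t}(g)$, in which cohomology is replaced by Tate cohomology. This proves the case $j=2$ of the following statement: the map
\[
\cE_j^{s,*}(\Gamma)\to\tE_j^{s,*}(g)
\]
is surjective for $s\geq1$ and injective for $s\geq j$.

Assume the statement for $j$. A $d_j$-cycle of $\tE_j(g)$ in filtration $s\geq1$ lifts to $\cE_j(\Gamma)$, and the lift is a cycle by injectivity in filtration $s+j$. If a cycle of $\cE_j(\Gamma)$ in filtration $s\geq j+1$ maps to a boundary $d_j(y)$, then $y$ has filtration at least $1$ and so lifts. By injectivity in filtration $s$, the cycle is the boundary of this lift. This proves the statement for $j+1$, and the case $j=r+1$ gives the theorem.
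\end{proof}

Finally, we turn to $\cE_\infty$ pages. For a finite spectrum $X$, write $\cE_*(X)$ for its $K(n)$-local $E$-based Adams spectral sequence
\[
\cE_2^{s,t}(X)=H^s_c(\GG_n,E_tX)\Longrightarrow\pi_{t-s}L_{K(n)}X .
\]
Using the relation between vanishing lines and maps in the Adams tower (compare \cite{HPS}), we can trade long differentials for the sphere for homotopy classes of high filtration in some $X$. For odd $n\geq 5$ these classes lie above the conjectured line.

\begin{corollary}\label{cor:finite}
For every $n\geq2$ there is a finite $2$-local spectrum $X$ such that $\cE_\infty^{s,*}(X)\neq0$ for some $s\geq3\cdot2^n-4$.
\end{corollary}

\begin{proof}
Let $J$ be the fiber of the unit map $S^0\to E$. The Adams filtration of $\pi_*L_{K(n)}X$ is finite, by the Hopkins--Ravenel theorem. So if the corollary is false, the map
\begin{equation}\label{eq:ghost}
\pi_*L_{K(n)}\big(J^{\wedge(r-1)}\wedge X\big)\to\pi_*L_{K(n)}X
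\end{equation}
is zero for every finite $X$.

Let $V$ be a finite spectrum of type $n$. The functor $L_{K(n)}(V\wedge-)\simeq L_nV\wedge-$ commutes with filtered colimits. Hence \eqref{eq:ghost} is zero for $X=V\wedge Y$, where $Y$ is any spectrum. Taking $Y=J^{\wedge s}$, we see that every composite of $r-1$ consecutive maps in the Adams tower $V_s=L_{K(n)}(J^{\wedge s}\wedge V)$ is zero on homotopy groups.

A class in $\cE_r^{s,*}(V)$ is represented by an element of $\pi_*(V_s/V_{s+1})$ whose boundary in $\pi_*V_{s+1}$ lifts to $\pi_*V_{s+r}$. This boundary is therefore zero, and the element comes from $\pi_*V_s$. If $s\geq r-1$, every element of $\pi_*V_s$ maps to zero in $\pi_*V_{s-r+1}$, so the class is zero on $\cE_r$. Thus $\cE_r^{s,*}(V)=0$ for $s\geq r-1$.

Now let $V$ run through a cofinal tower of generalized Moore spectra of type $n$ under $S^0$ \cite[Section 4]{HSt}. The groups $\cE_2^{s,t}(V)$ are finite, because $\GG_n$ is a compact $2$-adic analytic group and $E_tV$ is finite. Their limit is $\cE_2^{s,t}(\GG_n)$. Limits of towers of finite groups are exact, so for $s\geq r-1$ we get
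\[
\cE_r^{s,t}(\GG_n)=\lim_V\cE_r^{s,t}(V)=0 .
\]
This contradicts Theorem \ref{thm:main}.
\end{proof}

\end{document}
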